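# Dense subsets of the hypercube with $o\big(\binom{d}{\lfloor d/2\rfloor}\big)$ points in every $d$-subcube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L(d)$ be the least list size for which there are binary codes of positive density that can be list-decoded from $d$ erasures. Alon proved that $L(d)\le(0.288\ldots+o(1))\binom d{\lfloor d/2\rfloor}$ and that $L(7)\le 28$. We show that $L(d)=o\big(\binom d{\lfloor d/2\rfloor}\big)$, saving a power of $\log d$, and that $L(7)\le 25$. The main ingredient is an anti-concentration theorem for the determinant of vectors sampled from an arbitrary list. We derive it from the Sylvester–Gallai theorem over $\mathbb C$.

## 1. Introduction

A set $\mathcal C\subseteq\{0,1\}^n$ is a *$(d,L,n)$-code* if it has at most $L$ points in every $d$-dimensional subcube. Equivalently, a codeword with $d$ erased bits has at most $L$ completions. Let $L(d)$ be the least $L$ for which there is an $\varepsilon=\varepsilon(d)>0$ such that $(d,L,n)$-codes of size at least $\varepsilon2^n$ exist for all $n$.

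**Previous results.** Johnson and Talbot [JT] introduced this function, observed that $L(d)\le\binom d{\lfloor d/2\rfloor}$, and asked whether equality holds. Bollobás, Leader and Malvenuto [BLM] conjectured that it does. Ellis, Ivan and Leader [EIL] disproved this using bases of binary vector spaces. Alon [A] analysed their construction and proved that $L(5)=8$, $L(6)\le16$, $L(7)\le28$ and

$$L(d)\le (c+o(1))\binom d{\lfloor d/2\rfloor},\qquad c=\prod_{i\ge1}(1-2^{-i})=0.288\ldots \tag{1}$$

He also showed that counting bases of binary matrices cannot give a constant smaller than $c$. To our knowledge these are the best upper bounds known.

The best lower bound is due to Zhu [Z]. He proved that the spanning trees of any connected series-parallel graph form a pattern that occurs in every dense subset of a large cube. This gives $L(d)\ge F_{d+1}$, the Fibonacci number, and in particular $L(7)\ge21$.

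**New results.** We show that the constant in (1) can be replaced by zero. Logarithms are natural.

**Theorem 1.** *For all sufficiently large $d$,*
$$L(d)\le(\log d)^{-1/4000}\binom d{\lfloor d/2\rfloor}.$$
*This list size is achieved, for every length $n$, by codes of density at least $d^{-1-o(1)}$.*

**Theorem 2.** $L(7)\le25$.

We have not optimised the exponent in Theorem 1. The exponential growth rate of $L(d)$ remains open; see Section 6.

**Method.** As in [EIL], we label the coordinates by vectors. We keep a set of coordinates when its labels have determinant exactly $1$ modulo a suitable prime $p$. Prescribed determinant values were recently used by Feng [F] to increase the density of daisy-free hypergraphs and of $(4,5,n)$-codes.

A random matrix has about a $1/p$ fraction of its maximal minors equal to $1$. The difficulty is that we need a bound for *every* matrix, because every subcube must be controlled. We show that a matrix with many such minors produces a small Sylvester–Gallai configuration spanning $\mathbb P^3(\mathbb F_p)$, and we choose $p$ so that there is none.

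Several steps adapt known ideas. Lemma 9 is in the spirit of the pinning lemma [M, RT], and the positivity it uses is related to the log-concavity of matroid polynomials [BH]. Counting the points lost under contraction, as in Section 4.5, is standard in the study of dense matroids; see [GK].

## 2. Codes from determinants

Let $q$ be a prime power. We work over the ring $\mathbb Z/q$, and need only the cases where $q$ is prime or $q=4$. For a matrix $A$ and a set $I$ of columns, $A_I$ is the submatrix formed by these columns in increasing order. The empty determinant is $1$.

Let $M_q(d)$ be the maximum, over all $0\le k\le d$ and all $k\times d$ matrices $A$ over $\mathbb Z/q$, of the number of $k$-sets $I$ with $\det A_I=1$.

**Lemma 3.** *Let $A$ have $m$ rows and let $1\le k\le m$. Let $J$ be a set of $m-k$ columns that is contained in a set of $m$ columns with determinant $1$. Then there is a matrix $A'$ with $k$ rows, whose columns are indexed by the columns of $A$ outside $J$, such that $\det A'_I=\det A_{J\cup I}$ for all $k$-sets $I$.*

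*Proof.* Since $k\ge1$, we can multiply $A$ on the left by a matrix of determinant $1$ so that the columns of $J$ become the first $m-k$ standard basis vectors, in order. Delete the first $m-k$ rows and the columns of $J$. Then multiply each remaining column $i$ by $(-1)^{|\{j\in J:\,j>i\}|}$. ∎

**Lemma 4.** *For every $n$ there is a $(d,M_q(d),n)$-code of density at least $1/(4q(d+1))$. Hence $L(d)\le M_q(d)$.*

*Proof.* A uniformly random square matrix over $\mathbb Z/q$ is invertible with probability at least $\prod_{i\ge1}(1-2^{-i})>1/4$. Given that it is invertible, its determinant is a uniformly random unit. So for each $0\le m\le n$ there is an $m\times n$ matrix $A^{(m)}$ for which
$$\mathcal C_m=\{I\subseteq[n]:\ |I|=m,\ \det A^{(m)}_I=1\}$$
has at least $\binom nm/(4q)$ members. Let $\mathcal C$ be the union of the $\mathcal C_m$ over one residue class of $m$ modulo $d+1$, chosen to maximise $|\mathcal C|$. Then $\mathcal C$ has the required density.

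A $d$-subcube has the form $\{J\cup I:I\subseteq D\}$, where $|D|=d$ and $J\cap D=\emptyset$. It meets only one of the chosen layers, say layer $m$. If it contains more than one member of $\mathcal C_m$, then Lemma 3 applies to $A^{(m)}$ and $J$. It shows that the subcube contains at most $M_q(d)$ members. ∎

Our main technical result is the following.

**Theorem 5.** *For every sufficiently small $\delta>0$ there is a prime $p\le\exp(\delta^{-429})$ with the following property. Let $r\ge\exp(\delta^{-3500})$, let $E$ be a set of size $r^2$, and let $v_e\in\mathbb F_p^r$ $(e\in E)$ be arbitrary vectors. If $x_1,\dots,x_r$ are independent uniformly random elements of $E$, then*
$$\Pr\big[\det(v_{x_1},\dots,v_{x_r})=1\big]<\delta .$$

*Proof of Theorem 1, assuming Theorem 5.* Put $\gamma=(\log d)^{-1/4000}$, $\delta=\gamma/4$ and $r=\lfloor\sqrt{d/3}\rfloor$. Let $p$ be given by Theorem 5. Then $p=d^{o(1)}$, and $r\ge\exp(\delta^{-3500})$ for large $d$. By Lemma 4 it suffices to show that $M_p(d)<\gamma\binom d{\lfloor d/2\rfloor}$.

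Suppose that a $k\times d$ matrix $A$ has at least $\gamma\binom d{\lfloor d/2\rfloor}$ maximal minors equal to $1$. For large $d$ this forces $d/3\le k\le2d/3$. By averaging, there are disjoint sets $J,E$ of columns, with $|J|=k-r$ and $|E|=r^2$, such that $\det A_{J\cup I}=1$ for at least a $\gamma$ fraction of the $r$-subsets $I$ of $E$. Let $v_e$ $(e\in E)$ be the columns given by Lemma 3.

The samples $x_1,\dots,x_r$ are distinct with probability at least $1-\binom r2/r^2\ge1/2$. Given this, they form a uniformly random $r$-subset in a uniformly random order, and that order is even with probability $1/2$. So the determinant equals $1$ with probability at least $\gamma/4=\delta$, contradicting Theorem 5. ∎

## 3. Choosing the prime

A *Sylvester–Gallai configuration* is a finite set of points in a projective space such that the line through any two of them contains a third. We use two published results.

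* **Kelly's theorem** ([K]; see also [EPS]). Every Sylvester–Gallai configuration in a complex projective space lies in a plane.
* **The arithmetic Nullstellensatz** ([KPS, Theorem 1]), in the following weak form. Let $f_1,\dots,f_s\in\mathbb Z[z_1,\dots,z_N]$, with $s\le N$, have degree at most $2$, coefficients in $\{0,\pm1\}$, and no common complex zero. Then the ideal they generate in $\mathbb Z[z_1,\dots,z_N]$ contains a nonzero integer $a$ with $\log|a|\le2^{O(N)}$.

**Lemma 6.** *For every sufficiently large $n$ there is a prime $p\le\exp(n^3)$ such that no Sylvester–Gallai configuration with at most $n$ points spans $\mathbb P^3(\mathbb F_p)$.*

*Proof.* Let $4\le m\le n$, and let $\tau$ assign to each pair $i<j$ in $[m]$ an index $\tau(i,j)\in[m]\setminus\{i,j\}$. Consider the following system, in unknown vectors $z_i,u_{ij}$ of length $4$ and unknown scalars $\alpha_{ij},\beta_{ij}$:

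* $z_1,\dots,z_4$ are the standard basis vectors;
* $z_{\tau(i,j)}=\alpha_{ij}z_i+\beta_{ij}z_j$ for all $i<j$;
* $u_{ij}\cdot z_i=1$ and $u_{ij}\cdot z_j=0$ for all $i\ne j$.

Over any field, the last condition can be satisfied exactly when the $z_i$ represent distinct projective points. So a Sylvester–Gallai configuration of $m$ points spanning $\mathbb P^3$ exists if and only if the system is solvable for some $\tau$.

By Kelly's theorem, none of these systems is solvable over $\mathbb C$. Each has at most $5n^2$ unknowns and at most $5n^2$ equations. So its ideal contains a nonzero integer $a$ with $\log|a|\le2^{O(n^2)}$, and it has no solution modulo any prime not dividing $a$.

There are at most $n^{n^2}$ systems. The product $\Pi$ of the corresponding integers therefore satisfies $\log|\Pi|\le\exp(O(n^2\log n))$. By Chebyshev's estimate, the product of the primes up to $x$ exceeds $e^{x/2}$ for large $x$. Hence some prime $p\le\exp(n^3)$ does not divide $\Pi$. ∎

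## 4. Proof of Theorem 5

### 4.1 Set-up

Throughout this section $\delta$ is sufficiently small. Put
$$\zeta=\delta^{33},\qquad \eta=\zeta^{13}=\delta^{429},\qquad K=\eta^{-5},\qquad T=\eta^{-6},\qquad b=\lfloor\delta^2r\rfloor .$$
Let $p$ be given by Lemma 6 with $n=\lceil2/\zeta\rceil$, so that $\log p\le\eta^{-1}$. Note that $r\ge\exp(\eta^{-8})$.

Write $V=\mathbb F_p^r$, and let $\mathcal E$ be the event that $\det(v_{x_1},\dots,v_{x_r})=1$. Suppose for a contradiction that $\Pr[\mathcal E]\ge\delta$.

We reveal the samples gradually. To *expose* an element $e\in E$ is to reveal the set of indices $i$ with $x_i=e$. Which element is exposed next may depend on what has been revealed. A *state* is the information revealed so far. In a given state we use the following notation.

* $X\subseteq E$ is the set of unexposed elements, and $\mu$ is the uniform measure on $X$.
* $t$ is the number of *hidden* samples, that is, samples lying in $X$.
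* $U$ is the span of the vectors of the revealed samples.

Conditionally on the state, the hidden samples $y_1,\dots,y_t$ are independent with law $\mu$. In Sections 4.2–4.4 all probabilities are conditional on the state. A state is *live* if
$$|X|>Tr,\qquad \frac{|X|}{2r}\le t\le\frac{2|X|}r,\qquad \Pr[\mathcal E\mid\text{state}]\ge\frac\delta2. \tag{2}$$
The initial state is live, and every live state has $t\ge T/2$.

A subspace $W\le V$ partitions $X$ into *classes*: $e$ and $e'$ are in the same class if $W+\langle v_e\rangle=W+\langle v_{e'}\rangle$. The *null class* is $O=\{e\in X:v_e\in W\}$, and we write $\mu(W)$ for $\mu(O)$. The other classes correspond to distinct points of $\mathbb P(V/W)$. For $B\subseteq X$, let $\sigma_B$ be the uniform measure on $B$, and put
$$\Delta_W(B)=\sum_{P}\big(\sigma_B(P)-\mu(P)\big)^2 .$$
The sum is over all classes, including the null class.

Consider the random subspace
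$$\mathbf W=U+\langle v_{y_1},\dots,v_{y_{t-2}}\rangle .$$
A live state is *regular* if
$$\mathbb E\big[\mathbf 1_{\{\operatorname{codim}\mathbf W=4\}}\,\Delta_{\mathbf W}(B)\big]\le2\eta\qquad\text{for every }B\subseteq X\text{ with }|B|=b. \tag{3}$$
Otherwise it is *irregular*.

A pair $\{a,a'\}\subseteq X$ is *linked* to $w\in X$ if
$$v_w+\alpha v_a+\alpha'v_{a'}\in U\quad\text{for some nonzero }\alpha,\alpha'\in\mathbb F_p. \tag{4}$$
An element $w\in X$ is *rich* if there are $b$ pairwise disjoint pairs linked to it.

We shall show that regular states have few rich elements and that irregular states are rare. This lets us factor out almost all the samples while keeping many vectors pairwise non-parallel. At the end there will be more such vectors than the quotient space can hold.

### 4.2 Good subspaces

Call a subspace $W$ *good* if it has codimension $4$, satisfies $\mu(W)\ge\zeta$, and every hyperplane $H\supseteq W$ satisfies $\mu(H)\le1-\zeta$. The next lemma is the only place where we use that the determinant equals $1$, rather than merely being nonzero.

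**Lemma 7.** *In a live state, $\Pr[\mathbf W\text{ is good}]\ge\zeta^3$.*

*Proof.* Put $W_0=U+\langle v_{y_6},\dots,v_{y_t}\rangle$, and put $W_i=W_0+\langle v_{y_i}\rangle$ for $1\le i\le5$. On $\mathcal E$, the vectors $v_{y_1},\dots,v_{y_5}$ form a basis of $V/W_0$, so $W_1,\dots,W_5$ have codimension $4$.

Let $\mathcal E'$ be the event that $\mathcal E$ holds and $\mu(W_i)<\zeta$ for all $1\le i\le5$. We first bound $\Pr[\mathcal E']$. Take further independent samples $y'_1,\dots,y'_5$ from $\mu$. Let $\mathcal B$ be the event that, for every $\Omega\subseteq[5]$, the event $\mathcal E'$ holds after $y_i$ is replaced by $y'_i$ for all $i\in\Omega$. Five applications of the Cauchy–Schwarz inequality give $\Pr[\mathcal B]\ge\Pr[\mathcal E']^{32}$.

On $\mathcal B$, define a $5\times5$ matrix $M$ by
$$v_{y_i'}-v_{y_i}\equiv\sum_{j=1}^5M_{ji}\,v_{y_j}\pmod{W_0}.$$
The replacement indexed by $\Omega$ multiplies the determinant by the principal minor of $\mathrm{Id}+M$ on $\Omega$. So all principal minors of $\mathrm{Id}+M$ equal $1$. The minor on $\Omega$ is the sum of the principal minors of $M$ on the subsets of $\Omega$. By induction, all nonempty principal minors of $M$ vanish.

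Draw an arc $j\to i$ whenever $M_{ji}\ne0$, allowing loops. A shortest directed cycle would give a principal submatrix with exactly one nonzero entry in each row and column, and hence a nonzero principal minor. So there is no directed cycle, and some vertex $i$ has no incoming arc. Column $i$ of $M$ is then zero, so $v_{y_i'}\in W_i$.

Given any $y_1,\dots,y_t$ satisfying $\mathcal E'$, the probability that $v_{y'_i}\in W_i$ for some $i$ is at most $5\zeta$. Therefore
$$\Pr[\mathcal E']\le(5\zeta)^{1/32}\le\delta/8 .$$

Next fix $1\le i\le5$ and condition on $y_i,y_6,\dots,y_t$. Suppose that $W_i$ lies in a hyperplane $H$ with $\mu(H)>1-\zeta$. Then $\mathcal E$ requires one of the other four hidden samples to fall outside $H$, which has probability at most $4\zeta$.

It follows that one of $W_1,\dots,W_5$ is good with probability at least $\delta/2-\delta/8-20\zeta\ge\delta/4$. These five subspaces have the same distribution, so $W_1$ is good with probability at least $\delta/20$.

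Finally, $\mathbf W$ is distributed as the span of $W_1$ and two further independent samples. If $W_1$ is good, both fall in $W_1$ with probability at least $\zeta^2$. Hence $\Pr[\mathbf W\text{ is good}]\ge\delta\zeta^2/20\ge\zeta^3$. ∎

### 4.3 Regular states have few rich elements

**Lemma 8.** *In a regular state there are fewer than $b$ rich elements.*

*Proof.* Suppose that $D$ is a set of $b$ rich elements. For each $w\in D$ choose $b$-sets $A_w,A'_w\subseteq X$ and a bijection $a\mapsto a'$ between them such that each pair $\{a,a'\}$ is linked to $w$.

Put $\xi=\zeta^3$. By (3) and Lemma 7, there is a good subspace $W\supseteq U$ with
$$\Delta_W(D)+\frac1b\sum_{w\in D}\big(\Delta_W(A_w)+\Delta_W(A'_w)\big)\le\frac{6\eta}{\zeta^3}\le\xi^3 .$$
Fix this $W$. Call $w\in D$ *typical* if $\Delta_W(A_w)+\Delta_W(A_w')\le\xi^2$. At most a $\xi$ fraction of $D$ is not typical. Moreover,
$$|\sigma_B(P)-\mu(P)|\le\xi\quad\text{for every class }P \tag{5}$$
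whenever $B=D$, or $B\in\{A_w,A'_w\}$ with $w$ typical.

Call a class $P$ *heavy* if $\mu(P)\ge\zeta/2$. The null class is heavy, and the number $h$ of heavy classes is at most $2/\zeta$. Let $G$ be the union of the heavy classes.

*Step 1: every typical $w$ lies in $G$.* We may assume that the class $P$ of $w$ is not null. If $a\in A_w\cap O$, then $a'\in P$ by (4). So by (5),
$$\mu(P)\ge\sigma_{A'_w}(P)-\xi\ge\sigma_{A_w}(O)-\xi\ge\zeta-2\xi\ge\zeta/2 .$$

*Step 2: the non-null heavy classes span $\mathbb P(V/W)$.* Step 1 gives $\sigma_D(G)\ge1-\xi$. By (5) we obtain, for every typical $w$,
$$\mu(G)\ge1-(h+1)\xi,\qquad \sigma_{A'_w}(G)\ge1-(2h+1)\xi>1-\zeta/4. \tag{6}$$
In particular $\mu(G)>1-\zeta$. Since $W$ is good, no hyperplane containing $W$ contains the vectors of all elements of $G$.

*Step 3: the non-null heavy classes form a Sylvester–Gallai configuration.* Let $P\ne Q$ be two of them. Since $\sigma_D(P)\ge\zeta/2-\xi>\xi$, there is a typical $w\in P$. For this $w$ we have $\sigma_{A_w}(Q)\ge\zeta/2-\xi>\zeta/4$. By (6), there is therefore an $a\in A_w\cap Q$ with $a'\in G$.

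The vectors $v_w$ and $v_a$ are independent modulo $W$. By (4), $v_{a'}$ is congruent modulo $W$ to a combination of them with both coefficients nonzero. So the class of $a'$ is a third point on the line $PQ$, and it is heavy.

We have found a Sylvester–Gallai configuration of at most $2/\zeta$ points spanning $\mathbb P(V/W)\cong\mathbb P^3(\mathbb F_p)$. This contradicts the choice of $p$. ∎

### 4.4 Irregular states give a variance increment

For integers $j$ define
$$s_j=\begin{cases}0,&j\le2,\\ 1,&j=3,\\ \max\{0,\,2-\eta(j-4)\},&j\ge4,\end{cases}\qquad\quad g(j)=\sum_{i\le j}s_i .$$
Then $0\le g\le5/\eta$. Put
$$Z=g\big(\operatorname{codim}\langle v_{x_1},\dots,v_{x_r}\rangle\big).$$

**Lemma 9.** *In an irregular state, let $B$ be a $b$-set violating (3). Let $Z^-$ and $Z^+$ be the conditional expectations of $Z$ before and after exposing all elements of $B$. Then*
$$\mathbb E\big[(Z^+-Z^-)^2\big]\ge\delta^4\eta^2/27 .$$

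*Proof.* Let $f=\sigma_B-\mu$, a signed measure on $X$ of total mass zero. For a subspace $W$ put
$$\Phi(W)=\sum_{e,e'\in X}f(e)f(e')\,g\big(\operatorname{codim}(W+\langle v_e,v_{e'}\rangle)\big).$$
Let $j=\operatorname{codim}W$. Let $\chi(e)$ be the indicator that $e\notin O$, and let $\kappa(e,e')$ be the indicator that $e$ and $e'$ lie in the same non-null class. Checking the cases in which the codimension drops by $0$, $1$ or $2$ gives
$$g\big(\operatorname{codim}(W+\langle v_e,v_{e'}\rangle)\big)=g(j)-s_j\big(\chi(e)+\chi(e')\big)+(s_j-s_{j-1})\chi(e)\chi(e')+s_{j-1}\kappa(e,e').$$
Since $f$ has total mass zero, it follows that
$$\Phi(W)=(s_j-s_{j-1})f(O)^2+s_{j-1}\sum_{P\ne O}f(P)^2 .$$
For $j=4$ this equals $\Delta_W(B)$. For every $j$ it is at least $-\eta$, because $s_j-s_{j-1}\ge-\eta$ and $|f(O)|\le1$. As $B$ violates (3), we obtain $\mathbb E\,\Phi(\mathbf W)\ge\eta$.

Let $\beta=b/|X|$ and $\psi=\mathbf 1_B-\beta$, so that $\psi(e)\mu(e)=\beta f(e)$. Define
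$$Y=\sum_{1\le i<i'\le t}\psi(y_i)\psi(y_{i'}).$$
The hidden samples are independent, and $Z$ is symmetric in them. Hence
$$\mathbb EY=0,\qquad \mathbb EY^2\le\binom t2\beta^2,\qquad \mathbb E[ZY]=\binom t2\beta^2\,\mathbb E\,\Phi(\mathbf W)\ge\binom t2\beta^2\eta .$$
Exposing $B$ determines $Y$, so $\mathbb E[ZY]=\mathbb E[(Z^+-Z^-)Y]$. By Cauchy–Schwarz,
$$\mathbb E\big[(Z^+-Z^-)^2\big]\ge\binom t2\beta^2\eta^2\ge\frac{(t\beta)^2\eta^2}3 .$$
Finally, (2) gives $t\beta\ge b/(2r)\ge\delta^2/3$. ∎

### 4.5 The exposure process

We maintain a subspace $U_0\subseteq U$ and a set $S\subseteq X$ with the following property:

$(\ast)$ *The vectors $v_e$, $e\in S$, are nonzero and pairwise non-parallel modulo $U_0$.*

Initially $U_0=0$, and $S$ contains one element from each parallel class of nonzero vectors. On $\mathcal E$, the samples lie in $r$ different such classes. Maclaurin's inequality for elementary symmetric polynomials therefore gives
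$$\delta\le\Pr[\mathcal E]\le\prod_{i=0}^{r-1}\Big(1-\frac i{|S|}\Big)\le\exp\Big(-\binom r2\Big/|S|\Big).$$
So initially
$$|S|\ge\binom r2\Big/\log(1/\delta)\ge\delta r^2=\delta|X|. \tag{7}$$

While the state is live, perform one of the following two steps, making all choices by a fixed rule.

**Irregular step.** If the state is irregular, expose a $b$-set $B$ violating (3), and remove its elements from $S$. Leave $U_0$ unchanged.

**Regular step.** If the state is regular, choose an element $w\in X$ that is not rich, taking $w\notin S$ if possible. Such an element exists by Lemma 8. Expose $w$, and remove it from $S$ if it lies there. If some sample equals $w$, do the following as well:

1. Remove from $S$ any element whose vector lies in $U_0+\langle v_w\rangle$. By $(\ast)$ there is at most one.
2. Take a maximal family of disjoint pairs in $S$ that were linked to $w$ at the start of the step, and remove their elements from $S$. There are at most $b-1$ such pairs, since $w$ was not rich.
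3. Replace $U_0$ by $U_0+\langle v_w\rangle$.

Operations 1–3 remove fewer than $2b$ elements, and they preserve $(\ast)$. Indeed, the remaining vectors are nonzero modulo the new $U_0$. Suppose that two of them, $v_a$ and $v_{a'}$, have become parallel. Then $\lambda v_w+\alpha v_a+\alpha'v_{a'}$ lies in the old $U_0$ for some $\lambda$ and some nonzero $\alpha,\alpha'$. Since they were not parallel before, $\lambda\ne0$. So $\{a,a'\}$ was linked to $w$, contradicting maximality.

The process stops at the first state that is not live. Every state reached has $|X|>Tr-b\ge Tr/2$. We now bound the probabilities of four events.

**(a) There are more than $K$ irregular steps.** The conditional expectations of $Z$ form a martingale. The sum of its squared increments has expectation at most $\mathbb EZ^2\le25/\eta^2$. By Lemma 9, the expected number of irregular steps is at most
$$675\,\delta^{-4}\eta^{-4}\le\delta K/10 .$$
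By Markov's inequality, (a) has probability at most $\delta/10$.

**(b) More than $K$ samples are revealed in irregular steps.** Each irregular step reveals $tb/|X|\le2\delta^2\le1$ samples in conditional expectation. So (b) also has probability at most $\delta/10$.

**(c) The middle condition of (2) fails in some state.** Expose each set $B$ one element at a time, and expose the remaining elements one at a time after the process stops. Let $t(m)$ be the number of hidden samples when $m$ elements remain.

Whichever element is exposed next, each hidden sample equals it independently with probability $1/m$. So the sequence $t(m)$ has the same law as it would for a fixed order of exposure. In particular, $t(m)$ is binomial with mean $m/r$. By Chernoff's bound, the probability that $|t(jr)-j|>j/4$ for some integer $j$ with $T/4\le j\le r$ is at most
$$\sum_{j\ge T/4}2e^{-j/48}\le\delta/10 .$$
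Outside this event, monotonicity gives $m/(2r)\le t(m)\le2m/r$ for all $Tr/2\le m\le r^2$. So (c) has probability at most $\delta/10$.

**(d) $\mathcal E$ holds, but its conditional probability in the final state is less than $\delta/2$.** Conditioning on the final state shows that (d) has probability at most $\delta/2$.

These four bounds sum to less than $\delta$. We may therefore fix an outcome in which $\mathcal E$ holds and none of (a)–(d) occurs. In this outcome the process stops because $|X|\le Tr$, so at most $2T$ samples are hidden at the end.

*The final quotient is small.* The sampled vectors form a basis of $V$, and $U_0$ is spanned by those revealed in regular steps. Hence $\dim(V/U_0)\le2T+K\le3T$. By $(\ast)$, the final set $S$ satisfies
$$|S|\le p^{3T}\le\exp(3\eta^{-7})<r. \tag{8}$$

*The final set $S$ is large.* Consider the last state in which $|S|\ge\delta|X|$. It exists by (7). Let $m\ge Tr/2$ be the size of $X$ in that state. At most $2m/r$ samples are then hidden.

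In every later live state we have $|X\setminus S|>(1-\delta)|X|>b$. By Lemma 8, a regular step from such a state chooses $w\notin S$. So from the state under consideration onwards, $S$ loses

* at most one element by its being chosen as $w$;
* at most $2b\cdot2m/r\le4\delta^2m$ elements through operations 1–3;
* at most $Kb\le Kr$ elements in irregular steps.

The final set therefore satisfies
$$|S|\ge(\delta-4\delta^2)m-Kr-1\ge(\delta T/4-K)\,r-1\ge r .$$
This contradicts (8), and proves Theorem 5 and hence Theorem 1. ∎

## 5. Proof of Theorem 2

By Lemma 4 it suffices to show that $M_4(7)\le25$. Let $A$ be a $k\times7$ matrix over $\mathbb Z/4$ with at least one maximal minor equal to $1$. If $k\notin\{3,4\}$, it has at most $21$ maximal minors.

The case $k=4$ reduces to $k=3$. Add three rows to $A$ to obtain a matrix $\tilde A$ of determinant $1$. Take the transpose of the last three columns of $\tilde A^{-1}$, and multiply its $i$th column by $(-1)^i$. By Jacobi's complementary minor identity, the resulting $3\times7$ matrix $A'$ satisfies $\det A'_{[7]\setminus I}=\pm\det A_I$, with a sign independent of $I$. Changing the sign of a row, if necessary, removes this sign.

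So let $k=3$. A triple with determinant $1$ is a basis modulo $2$. If some column is zero modulo $2$, there are at most $\binom63=20$ such triples.

Suppose next that two columns are equal modulo $2$. Five vectors in $\mathbb F_2^2$ contain at most $8$ independent pairs, since these pairs form a tripartite graph. Hence six vectors in $\mathbb F_2^3$ contain at most $6\cdot8/3=16$ bases. Fix one of the two equal columns. At most $16$ bases avoid it. At most $8$ bases contain it, since these avoid its twin. This gives at most $24$ in total.

In the remaining case, the columns reduce modulo $2$ to the seven points of the Fano plane, which has $28$ bases. Write $[xyz]$ for $\det A_{\{x,y,z\}}$, with the columns taken in increasing order.

Let $\ell$ be a line of the Fano plane, and let $a_1<a_2<a_3<a_4$ be the columns outside it. These four columns sum to zero modulo $2$. So the lines $a_1a_3$ and $a_2a_4$ meet in a point $s\in\ell$. The three-term Plücker relation reads
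$$[sa_1a_3]\,[sa_2a_4]=[sa_1a_2]\,[sa_3a_4]+[sa_1a_4]\,[sa_2a_3].$$
Both factors on the left are even, so the left side is $0$ in $\mathbb Z/4$. The four triples on the right are Fano bases. They cannot all have determinant $1$, because the right side would then be $2$. Assign to $\ell$ one of these triples whose determinant is not $1$.

If $\{s,x,y\}$ is assigned to $\ell$, with $s\in\ell$, then $\ell$ is the line through $s$ and the third point of the line $xy$. So each triple is assigned to at most three lines, one for each choice of $s$. There are seven lines, so at least three Fano bases have determinant different from $1$. Thus at most $25$ minors equal $1$. ∎

## 6. Limits of the construction

Lemma 4 cannot improve the bound $L(6)\le16$. The integer matrix with columns
$$e_1,\quad e_1+e_2,\quad e_2,\quad e_2+e_3,\quad e_3,\quad e_3+e_1$$
has $16$ maximal minors equal to $1$.

Nor can it give an exponential saving. For any $q$ and $m$, a random choice gives an $m\times2m$ matrix with at least $\frac14\binom{2m}m$ invertible maximal minors. A block-diagonal matrix with $t$ copies of it has at least $\big(\frac14\binom{2m}m\big)^t$ invertible maximal minors, and these take at most $(t+1)^{4^m}$ distinct values. Rescale a row so that the most frequent value becomes $1$. Letting $t$ and then $m$ tend to infinity gives $M_q(d)=2^{d-o(d)}$, uniformly in $q$.

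Whether $L(d)\le(2-\varepsilon)^d$ for some $\varepsilon>0$ and all large $d$ remains open.
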